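\documentclass{amsart}
\usepackage{amssymb,enumerate,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\IR}{\mathbb{R}}
\DeclareMathOperator{\rang}{range}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Point-separability without priority arguments]{Point-Separability of Computable Planar Curves\\ without Priority Arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Computable curves, point-separability}

\begin{abstract}
A simple planar curve of finite length may be computable as a compact set, or it may have a computable parametrization that is arbitrary, injective, or of constant speed. Zheng and Rettinger proved that these four classes of curves cover four different sets of points, and that the computable curves of computable length cover a fifth. Three of their separations rest on finite injury priority constructions. We give a short, complete proof of all the separations that uses no priority argument. Two are witnessed by the curves $(t,g(t))$ and $(t^2,g(t))$ for a single Lipschitz function $g$. The other two come from one construction with nested discs, in which no step is ever revised.
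\end{abstract}

\maketitle

\section{Introduction}

A curve can be viewed as a set of points or as the record of a motion. For a simple curve of finite length, classical mathematics loses nothing by passing from one view to the other. The set always admits a motion that never turns back, and even one of constant speed. In computable analysis each description carries different information. Asking that the set, some motion, an injective motion, or a constant-speed motion be computable gives the $K$-, $R$-, $M$- and $N$-computable curves of Zheng and Rettinger \cite{ZR12}. The computable curves of computable length form a fifth class.

Ko \cite{Ko95} found a computable curve whose length is finite but not computable. Gu, Lutz and Mayordomo characterized the points on computable curves of finite length \cite{GLM06}, and later constructed a simple curve that is $R$-computable but not $M$-computable \cite{GLM11}. Zheng and Rettinger \cite{RZ09,ZR12} proved the much stronger theorem that the five classes are \emph{point-separable}: each covers a point missed by every curve of the smaller classes. For the three separations among the $K$-, $R$-, $M$- and $N$-computable curves they outline three finite injury priority constructions. McNicholl \cite{McN13}, also by finite injury, obtained a point that lies on a computable rectifiable curve but on no $M$-computable curve. His curve branches, so it does not separate classes of simple curves.

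We prove the full theorem of Zheng and Rettinger by two elementary arguments. The first concerns length. Let $g$ be a computable Lipschitz function with $|g'|=\alpha$ almost everywhere, where $\alpha$ is not computable. We can recover $\alpha$ from the length of any rational piece of $(t,g(t))$, and from the ratio of the lengths of two adjacent rational pieces of $(t^2,g(t))$. Baire's theorem then gives the two lower separations, with no diagonalization.

The second argument concerns folds. Given a parametrization of a simple curve, we can compute a thin Z-shaped fold that the curve does not contain. We give each program a disc of its own and put such a fold there. Inside the fold we find a smaller disc that the program's curve misses, and in it we again give each program a disc of its own. The separating point is chosen only after the curve is finished. Hence programs never compete, and a program that diverges obstructs nothing. This gives the two upper separations at once.

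Several ingredients are borrowed. Opening a retraced segment into a thin fold is an idea of \cite{GLM11}. The shape of our fold, the lengthening of polygons by zigzags, and the use of Baire's theorem for curves of computable length are from \cite{ZR12}. Nested regions that avoid the opposing curves occur in both \cite{ZR12} and \cite{McN13}. The existence of $g$ is a special case of a theorem of Freer, Kjos-Hanssen, Nies and Stephan \cite{FKNS14}, and we include a direct proof. What we add is the second curve $(t^2,g(t))$, the choice of the fold in Lemma~\ref{lem-fold}(1), the injury-free arrangement of the discs, and a compactness proof of Lemma~\ref{lem-CN}. No result of \cite{RZ09,ZR12} is assumed.

Section~\ref{sec-curves} defines the five classes, and Section~\ref{sec-sep} states the theorem. The argument about length is in Section~\ref{sec-length} and the argument about folds is in Section~\ref{sec-fold}.

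\section{Computable Curves}\label{sec-curves}

A \emph{path} is a continuous map $f:[0,1]\to\IR^2$, and it is a \emph{parametrization} of its range. As in \cite{ZR12}, a \emph{simple curve} is the range $C$ of an injective path. Its length $l(C)$ is the supremum of the lengths of inscribed polygons, and $C$ is \emph{rectifiable} if $l(C)<\infty$. A parametrization $f$ of a rectifiable simple curve is \emph{normalized} if it is injective and $l(f[0,t])=t\cdot l(C)$ for all $t$. There are exactly two of these, one for each direction. We write $\|\cdot\|$ for the supremum norm and $d_H$ for the Hausdorff distance.

A program \emph{computes} a path $f$ if it prints rational polygonal paths $p_0,p_1,\dots$ with $\|p_n-f\|\le 2^{-n}$. If program $e$ computes a path, we denote the path by $\varphi_e$ and its range by $C_e$. We use two standard facts.

\begin{enumerate}[(F1)]
\item A computable function on $[0,1]$ has a computable modulus of continuity. The maximum, minimum and integral of a computable real function over a rational interval or triangle are computable. All this holds uniformly in the program \cite{Wei00}.
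\item Let $X$ be a compact subset of a computable metric space, and suppose that from $n$ we can compute a finite $2^{-n}$-net in $X$. Then every isolated zero of a computable function $X\to\IR$ is a computable point \cite[Theorem 2.6.1]{GHR11}.
\end{enumerate}

\begin{defi}[\cite{ZR12}]
A simple curve $C$, rectifiable or not, is
\begin{enumerate}[(1)]
\item \emph{$K$-computable} if from $n$ we can compute a finite union $U_n\supseteq C$ of rational open squares with $d_H(U_n,C)<2^{-n}$;
\item \emph{$R$-computable} if it has a computable parametrization;
\item \emph{$M$-computable} if it has an injective computable parametrization;
\item \emph{$N$-computable} if it is rectifiable and has a normalized computable parametrization.
\end{enumerate}
The rectifiable curves of these four kinds form the classes $\cC_K,\cC_R,\cC_M,\cC_N$. The $K$-computable curves of computable length form the class $\cC_C$.
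\end{defi}

For (1) it suffices to compute rational polygons within Hausdorff distance $2^{-n}$ of $C$, since these can be thickened to unions of squares. Thus $\cC_N\subseteq\cC_M\subseteq\cC_R\subseteq\cC_K$. All the classes are countable. The next lemma, first proved in \cite{ZR12}, adds $\cC_C$ to the chain.

\begin{lem}\label{lem-CN}
$\cC_C\subseteq\cC_N$.
\end{lem}

\begin{proof}
Let $C\in\cC_C$ have length $L$, and let $Q\supseteq C$ be a closed rational square. The set $X$ of $L$-Lipschitz paths in $Q$ is compact by the Arzel\`a--Ascoli theorem. Since $L$ is computable, we can compute finite nets in $X$: every member is approximated by shrinking it slightly towards the centre of $Q$, interpolating on a fine partition, and rounding the vertices to a fine rational grid. The computable function $f\mapsto d_H(\rang f,C)$ on $X$ vanishes at the two normalized parametrizations of $C$. By (F2) it is enough to show that it has no other zero.

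Let $f\in X$ have range $C$. Between times $u$ and $v$, the path $f$ visits in order the vertices of any polygon inscribed in the subarc from $f(u)$ to $f(v)$. So this subarc has length at most $L|u-v|$. It follows that the ends of $C$ are $f(0)$ and $f(1)$, and that $f(t)$ cuts $C$ into pieces of lengths at most $Lt$ and $L(1-t)$. The two lengths add up to $L$, so both bounds are equalities and $f$ is normalized.
\end{proof}

\section{Point-Separable Classes}\label{sec-sep}

\begin{defi}[\cite{ZR12}]
A class $\cA$ of curves is \emph{point-separable} from a class $\cB$ if some point lies on a curve of $\cA$ and on no curve of $\cB$.
\end{defi}

\begin{thm}[Zheng and Rettinger]\label{thm-main}
Each class in the chain
\[
\cC_C\subseteq\cC_N\subseteq\cC_M\subseteq\cC_R\subseteq\cC_K
\]
is point-separable from every class before it. The points separating $\cC_R$ from $\cC_M$ and $\cC_K$ from $\cC_R$ can be chosen to avoid, respectively, the non-rectifiable $M$-computable and $R$-computable simple curves as well.
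\end{thm}

Only neighbouring classes need to be separated. This is done in Theorems~\ref{thm-NC}, \ref{thm-MN}, \ref{thm-KR} and~\ref{thm-RM}. The first two use the following form of Baire's theorem.

\begin{lem}\label{lem-baire}
Let $\gamma$ be a path and $\cB$ a countable class of curves. If no curve of $\cB$ contains a piece $\gamma[a,c]$ with rational $a<c$, then some point $\gamma(t)$ lies on no curve of $\cB$.
\end{lem}

\begin{proof}
The countably many sets $\gamma^{-1}(C)$, $C\in\cB$, are closed and have empty interior. Hence they do not cover $[0,1]$.
\end{proof}

\section{Length-Normalized Curves}\label{sec-length}

Fix a computable sequence of rationals $1=\alpha_0<\alpha_1<\cdots$ whose limit $\alpha<2$ is not computable.

\begin{lem}\label{lem-g}
There is a computable Lipschitz function $g:[0,1]\to\IR$ with $|g'|=\alpha$ almost everywhere.
\end{lem}

\begin{proof}
Start with $g_0(t)=t$. Suppose that $g_n$ is a rational polygonal function with slopes $\pm\alpha_n$. Cut its edges into pieces over rational intervals of length at most $2^{-n}$. Replace each piece by the tent with the same ends and with slopes $\alpha_{n+1}$ and $-\alpha_{n+1}$. This defines $g_{n+1}$, and $\|g_{n+1}-g_n\|\le 4\cdot2^{-n}$. So $g=\lim g_n$ is computable and $\alpha$-Lipschitz. The vertices of $g_n$ stay on the graph of $g$, so the total variation $\int_0^1|g'|$ of $g$ is at least $\alpha_n$ for every $n$. As $|g'|\le\alpha$, we get $|g'|=\alpha$ almost everywhere.
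\end{proof}

Define
\[
\gamma_1(t)=(t,g(t)),\qquad \gamma_2(t)=(t^2,g(t)).
\]
Both paths are computable, injective and Lipschitz. Their speeds are $\sqrt{1+\alpha^2}$ and $\sqrt{4t^2+\alpha^2}$ almost everywhere, and the length of a piece is the integral of the speed. In particular $\rang\gamma_1\in\cC_N$ and $\rang\gamma_2\in\cC_M$.

\begin{lem}\label{lem-ratio}
Let $\gamma$ be an injective computable path and let $u<v$ be rational. If $\gamma[u,v]\subseteq C$ with $C\in\cC_N$, then $l(\gamma[u,v])/l(C)$ is computable.
\end{lem}

\begin{proof}
Let $f$ be a normalized computable parametrization of $C$. The quotient equals $|f^{-1}(\gamma(u))-f^{-1}(\gamma(v))|$. The number $f^{-1}(\gamma(u))$ is the only zero of $t\mapsto|f(t)-\gamma(u)|$, so it is computable by (F2). The same holds for $v$.
\end{proof}

\begin{thm}\label{thm-NC}
Some point of the $N$-computable curve $\rang\gamma_1$ lies on no curve of $\cC_C$.
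\end{thm}

\begin{proof}
Suppose that $\gamma_1[a,c]\subseteq C\in\cC_C$ with rational $a<c$. By Lemmas~\ref{lem-CN} and~\ref{lem-ratio}, the length $(c-a)\sqrt{1+\alpha^2}$ of this piece is computable. Then so is $\alpha$, a contradiction. Now apply Lemma~\ref{lem-baire}.
\end{proof}

\begin{thm}\label{thm-MN}
Some point of the rectifiable $M$-computable curve $\rang\gamma_2$ lies on no $N$-computable curve.
\end{thm}

\begin{proof}
Suppose that $\gamma_2[a,c]\subseteq C\in\cC_N$ with rational $a<c$, and put $b=(a+c)/2$. Consider the computable function
\[
\rho(x)=\frac{\int_a^b\sqrt{4t^2+x^2}\,dt}{\int_b^c\sqrt{4t^2+x^2}\,dt},\qquad 1\le x\le2 .
\]
By Lemma~\ref{lem-ratio}, the number $\rho(\alpha)=l(\gamma_2[a,b])/l(\gamma_2[b,c])$ is computable.

The logarithmic derivative in $x$ of each integral is the average of $x/(4t^2+x^2)$ over its interval, with weight $\sqrt{4t^2+x^2}$. Since $x/(4t^2+x^2)$ decreases strictly in $t\ge0$, the average over $[a,b]$ is the larger one. So $\rho$ is strictly increasing. Hence $\alpha$ is the only zero of $\rho-\rho(\alpha)$, and it is computable by (F2), a contradiction. Now apply Lemma~\ref{lem-baire}.
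\end{proof}

\section{Point-Separation by Folding}\label{sec-fold}

From now on we identify the plane with the complex numbers. For $2\le b\le3$ and $0\le\delta\le1$, let $Z_{b,\delta}$ be the polygonal path through $0$, $b$, $1+i\delta$, $4$ that spends a third of the time on each edge (Figure~\ref{fig}). We use the same symbol for its range. Except for its ends, it lies in the interior of the disc with diameter $[0,4]$. It is injective if $\delta>0$, and
\begin{equation}\label{eq-thin}
\rang Z_{b,0}=[0,4],\qquad \|Z_{b,\delta}-Z_{b,0}\|=\delta .
\end{equation}
So for small $\delta$ it is close to a segment as a set, and close to a retraced segment as a path.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.8]
\draw (0,0)--(1,0);
\draw[very thick] (1,0)--(2.6,0)--(1,0.5);
\draw (1,0.5)--(4,0);
\foreach \p in {(0,0),(1,0),(2.6,0),(1,0.5),(4,0)} \fill \p circle (0.025);
\node[below] at (0,0) {$0$};
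\node[below] at (1,0) {$1$};
\node[below] at (2.6,0) {$b$};
\node[above] at (1,0.5) {$1+i\delta$};
\node[below] at (4,0) {$4$};
\end{tikzpicture}
\caption{The fold $Z_{b,\delta}$, with the hairpin $H$ in bold.}\label{fig}
\end{figure}

\begin{lem}\label{lem-fold}
Let $f$ be a computable path whose range $C$ is a simple curve. From a program for $f$ we can compute
\begin{enumerate}[\upshape(1)]
\item a rational $b\in[2,3]$ such that $Z_{b,\delta}\not\subseteq C$ for all $\delta\in(0,1]$;
\item if $f$ is injective, a rational $\varepsilon\in(0,1]$ such that $Z_{2,\delta}\not\subseteq C$ for all $\delta\in(0,\varepsilon]$.
\end{enumerate}
\end{lem}

\begin{proof}
Compute $m\ge2$ such that $|u-v|\le1/m$ implies $|f(u)-f(v)|<1$. If $C$ contains $Z_{b,\delta}$ with $\delta>0$, then the subarc of $C$ from $1$ to $1+i\delta$ is the hairpin $H$ with vertices $1$, $b$, $1+i\delta$. Both ends of $H$ are at distance at least $1$ from its tip $b$.

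(1) Divide $[0,1]$ into closed intervals $J_1,\dots,J_m$ of length $1/m$. The numbers $\mu_j=\max_{J_j}\operatorname{Re}f$ are computable, so we can find a rational $b\in[2,3]$ different from all of them. Suppose that $Z_{b,\delta}\subseteq C$, and choose $j$ with $b\in f(J_j)$. The connected set $f(J_j)\subseteq C$ contains the tip of $H$ and neither of its ends. As $C$ is simple, $f(J_j)\subseteq H$. But then $\mu_j=b$.

(2) The minimum of $|f(u)-f(v)|$ over $|u-v|\ge1/m$ is positive and computable. Take a positive rational $\varepsilon\le1$ below it. Suppose that $Z_{2,\delta}\subseteq C$ with $0<\delta\le\varepsilon$, and write $1=f(u)$ and $1+i\delta=f(v)$. Then $|u-v|<1/m$. The tip $2$ is $f(t)$ for some $t$ between $u$ and $v$, so $|f(t)-f(u)|=1$. This contradicts the choice of $m$.
\end{proof}

\begin{thm}\label{thm-KR}
Some rectifiable $K$-computable simple curve contains a point that lies on no $R$-computable simple curve.
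\end{thm}

\begin{thm}\label{thm-RM}
Some rectifiable $R$-computable simple curve contains a point that lies on no $M$-computable simple curve.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm-KR} and~\ref{thm-RM}]
For Theorem~\ref{thm-KR}, call a program a \emph{target} if it computes a path whose range is a simple curve, and use Lemma~\ref{lem-fold}(1), with $\varepsilon=1$. For Theorem~\ref{thm-RM}, call a program a target if it computes an injective path, and use Lemma~\ref{lem-fold}(2), with $b=2$. In both cases the lemma turns a target into a pair $(b,\varepsilon)$.

Let $p$ be an injective rational polygonal path. Call a closed disc $S$ \emph{straight} if $I_S=p^{-1}(S)$ is a rational interval that $p$ maps affinely onto a diameter of $S$. This property is decidable. If $t\in(0,1)$ is rational and not a break point, then there are arbitrarily small straight discs centred at $p(t)$.

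Let $\sigma_S$ be the map $w\mapsto c+dw$ that takes $[0,4]$ onto this diameter, in the direction of $p$. To \emph{fold} $S$ with $(b,\delta)$ is to replace $p$ on $I_S$ by $\sigma_S\circ Z_{b,\delta}$, with time rescaled to $I_S$. This moves points only within $S$ and adds at most $2\diam S$ to the length. If $\delta>0$, the path remains injective.

\medskip\noindent\emph{The construction.}
To \emph{fill} a straight disc $B$ is to place in its interior, one after another, pairwise disjoint straight discs with labels $0,1,2,\dots$. The discs so placed are called \emph{slots}. We start with the path $h_0(t)=t$ and fill the disc with diameter $[0,1]$. As soon as a slot $S$ with label $e$ is placed, it begins the following routine.
\begin{enumerate}[(i)]
\item Run the algorithm of Lemma~\ref{lem-fold} on $\sigma_S^{-1}\circ\varphi_e$. If it returns rationals $b\in[2,3]$ and $\varepsilon\in(0,1]$, fold $S$ with $(b,\delta)$ for some rational $\delta\in(0,\varepsilon]$.
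\item Search for a straight disc $B\subseteq S$ at positive distance from $C_e$.
\item Fill $B$. The slots placed in $B$ are the \emph{children} of $S$.
\end{enumerate}
If $e$ is not a target, the routine may stay in (i) or (ii) forever, or it may continue with meaningless data. Neither does any harm.

We dovetail all the routines and the initial filling. An \emph{action} is the placing or the folding of a slot. Number the actions $s=1,2,\dots$ as they occur, and let $h_s$ be the path after action $s$. We impose one rule on sizes:
\begin{equation}\label{eq-size}
\begin{aligned}
&\text{if action $s$ places $S$, then $\diam S\le2^{-s}$ and $|I_S|\le2^{-s}$;}\\
&\text{if action $s$ is a fold, then $\delta\le2^{-s}$.}
\end{aligned}
\end{equation}

Two slots are disjoint unless one descends from the other, and a slot has children only after it has been folded. So a slot is still straight when its turn to be folded comes, and the path inside it does not change during (ii). While a disc is being filled, its diameter is untouched outside the finitely many slots already placed in it, so there is always room for the next slot. Thus $(h_s)$ is a computable sequence of injective rational polygonal paths. Moreover, once $S$ has been placed, every fold occurs in a slot that is contained in $S$ or disjoint from $S$. Therefore
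\begin{equation}\label{eq-inv}
h_s^{-1}(S)=I_S\quad\text{from the placing of $S$ onwards.}
\end{equation}

\medskip\noindent\emph{The limit is a rectifiable simple curve.}
Each slot is folded at most once, and $\sum_S\diam S\le1$. So the paths $h_s$ have length at most $3$ and converge uniformly to a path $h$, which also has length at most $3$. Put $\Gamma=\rang h$.

We claim that $h^{-1}(S)=I_S$ for every slot $S$. As $S$ is closed, \eqref{eq-inv} gives $h(I_S)\subseteq S$. Let $t\notin I_S$. If $h_s(t)$ never changes after $S$ is placed, then $h(t)\notin S$ by \eqref{eq-inv}. Otherwise $t\in I_{S'}$ for a slot $S'$ disjoint from $S$, and $h(t)\in S'$. This proves the claim.

Suppose that $h(u)=h(v)$ with $u\ne v$. By the claim, any $I_S$ that contains one of $u,v$ contains both. By \eqref{eq-size}, only finitely many $I_S$ are long enough for this. So $h_s(u)$ and $h_s(v)$ are eventually constant, and hence eventually equal. This contradicts the injectivity of $h_s$. Thus $h$ is injective.

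\medskip\noindent\emph{The limit is computable.}
Each $\sigma_S$ is a contraction. By \eqref{eq-thin} and \eqref{eq-size}, action $s$ therefore changes the range of the path by at most $2^{-s}$ in Hausdorff distance. So $d_H(\rang h_s,\Gamma)\le2^{-s}$, and $\Gamma$ is $K$-computable.

For Theorem~\ref{thm-RM} we also need a computable parametrization, and here we know in advance that $b=2$. After action $s$, the slots that are placed but not yet folded are straight and pairwise disjoint. Let $r_s$ be obtained from $h_s$ by folding all of them with $(2,0)$. Then $\rang r_s=\rang h_s$. If action $s$ places $S$, then $r_{s-1}$ and $r_s$ differ only on $I_S$, where both take values in $S$. If action $s$ folds $S$, they differ only in that $Z_{2,0}$ has become $Z_{2,\delta}$ on $I_S$. In either case $\|r_s-r_{s-1}\|\le2^{-s}$. So $\lim r_s$ is a computable path with range $\Gamma$, and $\Gamma$ is $R$-computable.

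\medskip\noindent\emph{The point.}
Let $S$ be a slot whose label $e$ is a target. By Lemma~\ref{lem-fold}, step (i) ends with a fold that is not contained in $C_e$. Since $C_e$ is closed, it misses an open piece of an edge of this fold, so the search in (ii) succeeds. Thus $S$ has children with every label, and all of them are disjoint from $C_e$.

Now list the targets, not necessarily effectively, as $e_1,e_2,\dots$. Let $S_1$ be a slot with label $e_1$, and let $S_{n+1}$ be the child of $S_n$ with label $e_{n+1}$. The compact sets $\Gamma\cap S_n$ are nonempty and decreasing, so they have a common point $z$. For every $n$ we have $z\in S_{n+1}$, and hence $z\notin C_{e_n}$.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\end{document}
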